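\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\d{\delta}
\def\e{\varepsilon}
\def\U{\mathcal U}
\def\D{\mathcal D}
\def\O{\mathcal O}
\def\A{\mathcal A}
\def\bG{\mathbf G}
\def\bH{\mathbf H}
\def\bN{\mathbf N}
\def\Q{\mathbb Q}
\def\red{\mathrm{red}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}

\title[Galois cohomology and PPV embedding problems]{Galois cohomology and parameterized Picard-Vessiot embedding problems over differentially large fields}
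\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a differentially large field with finitely many commuting derivations. We determine which parameterized Picard-Vessiot (PPV) embedding problems over $k(x)$ are solvable. Given a PPV extension $L$ with group $H$ and a surjection $G\to H$ of linear differential algebraic groups, $L$ can be enlarged to a PPV extension with group $G$ if and only if $G$ has a finitely generated Kolchin-dense subgroup and the class of $L$ lifts in \emph{ordinary} Galois cohomology. In particular, the analogue of Pop's theorem on split embedding problems holds for differentially large fields. As applications, we solve the inverse problem for formally real PPV extensions over closed ordered differential fields, and its $p$-adic counterpart. In the real case we also obtain a local-global principle for all embedding problems.
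\end{abstract}

\maketitle

\section{Introduction}

We do two things in this paper. First we compare the differential Galois cohomology of $K=k(x)$, for $k$ differentially large, with its ordinary Galois cohomology. Then we use the comparison to decide when a PPV extension of $K$ can be enlarged to one with a prescribed Galois group.

Le\'on S\'anchez and Pillay \cite{LSP} showed that differential Galois cohomology over a differentially large field is controlled by ordinary Galois cohomology. When the field is also bounded, they deduced that a given equation has a PPV extension in which the constants stay existentially closed. This produces real and $p$-adic PPV extensions. It leaves open which Galois groups these extensions have and how they fit together. In ordinary Galois theory that is the question for which large fields were introduced: Pop \cite{Pop} proved that finite split embedding problems over $k(x)$ are solvable when $k$ is large.

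Our main result, Theorem \ref{main}, answers the question for all embedding problems over $K$, split or not. A linear differential algebraic group $G$ has a reductive algebraic shadow $G^\red$, its Zariski closure modulo the unipotent radical. A PPV extension $L$ with group $H$ has a class $[L]\in H^1(K,H^\red)$. We prove that the embedding problem posed by $L$ and a surjection $G\to H$ is solvable exactly when $G$ has a finitely generated Kolchin-dense subgroup and $[L]$ comes from $H^1(K,G^\red)$. So the derivations add no cohomological obstruction. Boundedness of $k$ is not needed.

The closest earlier results are as follows. Without parameters, Bachmayr, Harbater, Hartmann and Pop \cite{BHHP} solved split differential embedding problems over $k(x)$ for $k$ large of infinite transcendence degree. Feng and Wibmer \cite{FW} solved all differential embedding problems for $k$ algebraically closed. Our theorem, with the empty set of parameters, contains both statements and removes the restriction on the transcendence degree. With parameters, Mitschi and Singer \cite{MS} and Dreyfus \cite{Dr} characterized the PPV groups over a universal field of constants. Bachmayr \cite{Ma,Ba} realized several classes of groups over Laurent series constants.

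The plan of gluing over $k((\e))$ and then returning to $k$ is Pop's. The gluing is the patching of Harbater and Hartmann \cite{HH}, as applied to differential equations in \cite{BHH,Ma}. Two difficulties remain. The Galois group may shrink on returning to $k$. To prevent this, we construct in Section \ref{local} finitely many singularities whose presence forces the group. Also, gluing needs an equation to start from, and this is supplied by the comparison theorem of Section \ref{comparison}. Section \ref{existence} contains the main theorem and its applications.

\section{Preliminaries}

All fields have characteristic $0$. We fix a finite, possibly empty, set $\Delta$ of commuting derivations, and put $\Pi=\Delta\cup\{\partial\}$. Throughout, $k$ is a \emph{differentially large} $\Delta$-field \cite{LST}. This means that $k$ is large, and that if $k$ is existentially closed as a field in a $\Delta$-field extension, then it is existentially closed there as a $\Delta$-field. We put $K=k(x)$, with $\partial=d/dx$ and $\Delta x=0$. The letter $\U$ denotes a saturated differentially closed $\Pi$-field, big enough to receive all the fields we meet. We write $\D=k[\Delta]$ for the ring of linear differential operators, and $C$ for the field of $\Delta$-constants of the algebraic closure $\bar k$.

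\begin{fact}\label{large}
\begin{enumerate}
\item As a $\Delta$-field, $k$ is existentially closed in $k((\e))$, where $\Delta$ acts on the coefficients. It is also existentially closed in every $\Delta$-field extension that is purely transcendental.
\item $\bar k$ is $\Delta$-closed \cite{LST}.
\end{enumerate}
\end{fact}

\begin{lemma}\label{injective}
The field $k$ is an injective left $\D$-module. Every finite extension of $k$ is generated by a nonzero $\Delta$-constant.
\end{lemma}
\begin{proof}
Let $I$ be a left ideal, generated by $L_1,\dots,L_p$ say, and let $f:I\to k$ be $\D$-linear. Form the pushout $Q\supseteq k$ of $f$ and $I\subseteq\D$. Identifying $1\in k\subseteq Q$ with the unit of $\operatorname{Sym}_kQ$ gives a polynomial ring with an action of $\Delta$, in which the system $L_iy=f(L_i)$ has a solution. By Fact \ref{large} it has one in $k$, and Baer's criterion applies.

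In a basis of a finite extension, the condition $\Delta\theta=0$ is an integrable linear system in the coordinates of $\theta$. Its generic solution has algebraically independent coordinates, so $\theta$ and its discriminant are nonzero. Apply Fact \ref{large} again.
\end{proof}

By a \emph{group} we mean a linear differential algebraic group, that is, a Kolchin-closed subgroup $G$ of some $GL_n(\U^\partial)$. It is defined over $k$ unless we say otherwise. For a $\Delta$-algebra $R$ over $k$, we write $G(R)$ for the solutions in $R$ of the $\Delta$-equations of $G$. We use the following facts from \cite{Ca72,Ca75}. Closed subgroups satisfy the descending chain condition, morphisms have closed image, and quotients by closed normal subgroups are linear. A \emph{vector group}, meaning a closed subgroup of some $\mathbb G_a^d$, is cut out by homogeneous linear equations. We call $G$ \emph{finitely generated} if it has a finitely generated Kolchin-dense subgroup. The generators need not be rational over $k$.

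We write $\bG=\Spec k\{G\}$ for the affine group scheme of $G$, and $W_G$ for its cotangent space at the identity. Then $W_G$ is a finitely generated $\D$-module and $\Lie G(F)=\Hom_\D(W_G,F)$. A surjection $G\to H$ gives an injection $W_H\to W_G$. So $\Lie G(\bar k)\to\Lie H(\bar k)$ is onto, by Lemma \ref{injective} applied to $\bar k$.

\begin{fact}[{Cassidy \cite[Theorems 15 and 19]{Ca89}}]\label{cassidy}
Let $S=\prod S_i$ be a product of adjoint simple groups split over $\Q$. Every connected, Kolchin-closed, Zariski-dense subgroup of $S(\bar k)$ is conjugate to $\prod S_i(k_i)$, where each $k_i$ is the field of constants of a subset of the $\bar k$-span of $\Delta$.
\end{fact}

\begin{lemma}\label{series}
Let $N$ be a closed normal subgroup of $G$. There is a chain $N=N_0\supseteq N_1\supseteq\dots\supseteq N_m=1$ of closed normal subgroups of $G$, defined over $k$, with the following properties.
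\begin{enumerate}
\item $N_1$ is the identity component $N^\circ$.
\item $N_1/N_2$ is a Zariski-dense subgroup of an adjoint semisimple $k$-group $S$, and the conjugation action of $G$ extends to a morphism $G\to\operatorname{Aut}S$.
\item Over $\bar k$, each later quotient is finite, a vector group, or isomorphic to some $(C^\times)^d$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be the adjoint semisimple quotient of the Zariski closure of $N_1$, and let $N_2$ be the kernel of $N_1\to S$. Then $N_3=N_2^\circ$ lies in the radical $B$ of that closure. Let $B_u$ be its unipotent radical and $T=B/B_u$. Let $N_4$ be the preimage in $N_3$ of $T(C)$. Logarithmic derivatives embed $N_3/N_4$ in a vector group. The image of $N_4$ is an algebraic subgroup of $T(C)$, so its identity component is some $(C^\times)^d$. Finally, intersect $N_3$ with the lower central series of $B_u$. All these subgroups are canonical.
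\end{proof}

We next describe equations with a given structure group. By the differential Chevalley theorem \cite{MO}, $G$ is the stabilizer of a line $\ell_0$ in a representation $r$ of $GL_n$ given by $\Delta$-polynomials over $k$. Let $F\supseteq k$ be a $\Pi$-field with $\partial k=0$. A \emph{$G$-equation} over $F$ is a coset $X=ZG\subseteq GL_n(\U)$ defined over $F$. It is determined by the matrix $A=\partial Z\cdot Z^{-1}$ and the line $\ell=r(Z)\ell_0$, both defined over $F$:
\begin{equation}\label{coset}
X=\{Z:\ \partial Z=AZ,\ \ r(Z)\ell_0=\ell\}.
\end{equation}
Conversely, any pair $(A,\ell)$ over $F$ for which this set is nonempty defines a $G$-equation.

\begin{fact}[\cite{CS}]\label{galois}
Suppose $F^\partial=\bar k$. Then $X$ has a point $Z$ in the PPV extension of $F$ for $A$. The matrices $Z^{-1}\sigma(Z)$, for $\sigma$ an automorphism of this extension over $F$, form a closed subgroup $\Gal(X/F)$ of $G(\bar k)$, unique up to conjugacy. Its Zariski closure is the classical Galois group of $A$. It is unchanged if $X$ is multiplied on the left by an element of $GL_n(F)$. It is replaced by a subgroup if $F$ is enlarged without new $\partial$-constants.
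\end{fact}

Call a $G$-equation $X$ over $K$ \emph{full} if $\Gal(X/\bar k(x))=G(\bar k)$. In that case $X$ is the locus over $\bar k(x)$ of each of its points $Z$. So $K\langle Z\rangle$ is regular over $k$, and is a PPV extension of $K$ with group $G$. Every PPV extension of $K$ arises in this way; see \cite[Section 5]{LSP} and \cite{GGO}.

\begin{definition}
An \emph{embedding problem} consists of a PPV extension $L$ of $K$ with group $H$, given by a full $H$-equation $X_H$, and a surjective morphism $\pi:G\to H$. Replacing $G$ by the graph of $\pi$, we assume that $G\subseteq GL_{n_1}\times GL_{n_2}$ and that $\pi$ is the second projection. A \emph{weak solution} is a $G$-equation $X\subseteq GL_{n_1}\times GL_{n_2}$ over $K$ whose second projection is $X_H$. A \emph{solution} is a full weak solution. It amounts to a PPV extension $L'\supseteq L$ of $K$ with group $G$, such that restriction to $L$ is $\pi$.
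\end{definition}

Let $X$ be a $G$-equation over $K$, and let $t$ be a vector of coprime polynomials spanning $\ell$. If $a$ is a $\Delta$-constant which is not a pole of $A$, the \emph{fibre} $X_a$ is the set of invertible matrices $Y_0$ with $t(a)\in r(Y_0)\ell_0$.

\begin{lemma}\label{fibre}
Let $a\in C$ be such a point. Then $X_a(\bar k)\neq\emptyset$. If $k(a)\subseteq k_1\subseteq\bar k$, every element of $X_a(k_1)$ is the value at $a$ of a point of $X$ in $GL_n(k_1[[x-a]])$.
\end{lemma}
\begin{proof}
Let $Y$ be the fundamental matrix over $k(a)[[x-a]]$ with $Y(a)=1$. Then $X=YcG$ for some $c\in GL_n(\U^\partial)$. The line $r(Y)^{-1}\ell=r(c)\ell_0$ is defined over $k(a)((x-a))$ and is spanned by a $\partial$-constant vector. So it is defined over $k(a)$. Evaluation at $a$ commutes with $\Delta$, and shows that this line is spanned by $t(a)$. Hence, for $Y_0$ over $\U^\partial$, we have $YY_0\in X$ if and only if $Y_0\in X_a$. Now use Fact \ref{large}(2).
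\end{proof}

Finally we turn to cohomology. Let $P=\Spec R$ be a torsor over $K$ under the group scheme $\bG$. A \emph{$\Pi$-structure} on $P$ is an extension of $\Pi$ to commuting derivations of $R$ which commute with the coaction $R\to R\otimes_kk\{G\}$. Here $\partial$ kills $k\{G\}$. The coordinate ring of a $G$-equation is a torsor with $\Pi$-structure. The isomorphism classes of such objects form Kolchin's differential Galois cohomology set $H^1_\Pi(K,G)$.

The scheme $\bG$ is the limit of the Zariski closures of the jets of $G$. These form a tower of surjections with unipotent kernels. Every closed subgroup scheme $\mathbf B$ of $\bG$ is the limit of a tower of the same kind. We let $\mathbf B^\red$ be its quotient by the pro-unipotent radical, a possibly disconnected reductive algebraic group, and we write $G^\red$ for $\bG^\red$.

\begin{lemma}\label{reductive}
The map $H^1(K,\mathbf B)\to H^1(K,\mathbf B^\red)$ is bijective.
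\end{lemma}
\begin{proof}
Refine the tower so that it starts with $\mathbf B^\red$ and its kernels are powers of $\mathbb G_a$. Twisted forms of these kernels have trivial $H^1$ and $H^2$. So torsors, and isomorphisms of torsors, lift through each step. The tower is countable.
\end{proof}

For a PPV extension $L$ given by $X_H$, we let $[L]\in H^1(K,H^\red)$ be the class of the coordinate ring of $X_H$. Concretely, it is the image of the Zariski closure of $X_H$, which is a torsor under the Zariski closure of $H$.

\section{Singularities that force the Galois group}\label{local}

Let $\pi:G\to H$ be the second projection as above, with kernel $N$. Let $N_j$ and $S$ be as in Lemma \ref{series}. In this section groups are identified with their $\bar k$-points. By Fact \ref{cassidy}, we may choose the $\Q$-structure of $S$ over $\bar k$ so that $N_1/N_2=\prod S_i(k_i)$.

We use a variable $z$ with $\Delta z=0$, and $d/dz$ in the role of $\partial$. Multiplying $\partial$ by a nonzero $\Delta$-constant of the base field changes neither the $G$-equations nor their Galois groups.

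\begin{definition}
A \emph{patch} is a matrix $Z\in GL_{n_1}(k_1[[z]])\times\{1\}$, with $k_1/k$ finite, such that $Z(0)=1$ and $ZG$ is defined over $k_1(z)$. Its \emph{local group} is $\Gal(ZG/\bar k((1/z)))$.
\end{definition}

Let $T_i$ be a split maximal torus of $S_i$. Let $w_i\in S_i(\bar\Q)$ be an element of finite order that normalizes $T_i$ and represents a Coxeter element.

\begin{lemma}\label{patches}
\begin{enumerate}
\item If $g\in N$ has finite order, some patch has local group $\langle g\rangle$.
\item If $R\in\Lie N$, some patch has a local group whose Lie algebra contains $R$.
\item For each $i$, some patch has a local group inside $N_1$ whose image in $S$ lies in $S_i$ and has Zariski closure containing a conjugate of $T_i\langle w_i\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $F=\bar k((1/z))$.

(1) Write $g=\lambda(\zeta)$, where $\lambda$ is a cocharacter of $GL_{n_1}$ and $\zeta$ is a primitive $m$th root of unity. Take $Z=\lambda(y)$ with $y=(1-z)^{1/m}$. The conjugates of $Z$, over $k_1(z)$ or over $F$, are the $Zg^j$.

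For the other two parts we use the following construction. Let $B=\sum f_jR_j$, where $R_j\in\Lie N_1$ and the $f_j\in\Q(z)$ are regular at $0$. Let $Z$ solve $Z'=BZ$ with $Z(0)=1$. The right-invariant derivation $D_j$ attached to $R_j$ preserves the ideal of $N_1$. For $h$ in that ideal we have $h(Z)'=\sum f_j\,(D_jh)(Z)$. By induction all Taylor coefficients of $h(Z)$ vanish. Thus $Z\in N_1(k_1[[z]])$, and $ZG$ is given by the pair $(B,\ell_0)$. So $Z$ is a patch, and its local group lies in $N_1$.

(2) Take $B=fR$ with $f=z/(z-1)$. The function $f$ has a nonzero residue at infinity, so it is not a derivative in $F$. It does not vanish at infinity, so no nonzero constant multiple of it is a logarithmic derivative in $F$.

We claim that if $E$ is a matrix over $\bar k$, and a nonzero vector $u$ over $F$ satisfies $u'=fEu+\mu u$ with $\mu\in F$, then $u$ is a multiple of an eigenvector of $E$ over $\bar k$. Let $u_\lambda\neq0$ be the component of $u$ in a generalized eigenspace, and let $j$ be maximal with $v=(E-\lambda)^ju_\lambda\ne0$. Then $v'=(\lambda f+\mu)v$, so $\lambda f+\mu$ is a logarithmic derivative. Hence only one $\lambda$ occurs. If $j>0$, the ratio of corresponding coordinates of $(E-\lambda)^{j-1}u$ and $v$ has derivative $f$, which is impossible. So $u=v$, and the claim follows.

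Let $D$ be the local group, computed with a point $Y$ of $ZG$. Write $D$ as the stabilizer of a line $\ell_1$ in a representation $r_1$ of $GL_n$. The line $r_1(Y)\ell_1$ is defined over $F$ and is stable under $d/dz-f\,dr_1(R)$. By the claim it is defined over $\bar k$ and stable under $dr_1(R)$. Since $Y$ satisfies the $\Delta$-equations of $G$ and $\bar k$ is $\Delta$-closed, this line is $r_1(g)\ell_1$ for some $g\in G$. Therefore $R\in\Lie(gDg^{-1})$.

(3) Drop the index $i$ from $T$ and $w$. Let $w$ have order $m$, and write $w=\lambda(\zeta)$ with $\lambda$ a cocharacter of $S_i$ over $\bar\Q$. Choose $\xi\in\Lie T(\bar\Q)$ that is killed by no nonzero character of $T$. Write $\xi=\sum_{j=1}^m\xi_j$ with $\Ad(w)\xi_j=\zeta^{-j}\xi_j$, and put $q(y)=\sum\xi_jy^j$. The logarithmic differential of $\lambda(y)\exp q(y)$ is
\[
d\lambda(y)\,\lambda(y)^{-1}+\Ad(\lambda(y))\,dq(y).
\]
It is invariant under $y\mapsto\zeta y$. So with $y^m=1-z$ it equals $B_0\,dz$, where $B_0$ is a combination of integer powers of $1-z$ with coefficients in $\Lie S_i(\bar\Q)$.

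Every nonzero character sends $q$ to a nonconstant polynomial. Hence the classical Galois group of $B_0$ over $F(y)$ is $T$. An automorphism sending $y$ to $\zeta y$ acts on $\lambda(y)\exp q(y)$ by an element of $wT$. So the classical Galois group over $F$ is $T\langle w\rangle$. Lift the coefficients of $B_0$ to $\Lie N_1$, and let $B$ be the result.
\end{proof}

\begin{proposition}\label{force}
Suppose $G$ is finitely generated. There are finitely many patches with the following property. If $\Gamma$ is a closed subgroup of $G$ such that $\Gamma N=G$, and $\Gamma$ contains a conjugate of the local group of each of these patches, then $\Gamma=G$.
\end{proposition}
\begin{proof}
For each $j$ we choose patches, independently of $\Gamma$, which ensure that $\Gamma N_j=G$ implies $\Gamma N_{j+1}=G$. So assume $\Gamma N_j=G$. Conjugating by elements of $\Gamma$, we may suppose that the conjugates in the hypothesis are conjugates by elements of $N_j$.

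Put $V_0=N_j/N_{j+1}$, and let $M$ be the image of $\Gamma\cap N_j$ in $V_0$. We must show that $M=V_0$. Any element of $\Lie V_0$ lifts to $\Lie N_j$. So by Lemma \ref{patches}(2), we can arrange that $\Lie M$ contains a $V_0$-conjugate of each of finitely many chosen elements of $\Lie V_0$. If $V_0$ is commutative, then $M$ is normalized by $G$ and $\Lie M$ contains the chosen elements themselves.

\medskip
\noindent{\bf Case 1. $V_0$ is finite.}

If $j\geq1$, then $\Gamma N_{j+1}$ has finite index in $G$, so it contains $N_1\supseteq N_j$.

Let $j=0$. A connected commutative group is divisible, since a connected linear group of finite exponent is trivial. Applying this to the identity component of the closure of a cyclic subgroup, we see that every coset of $N_1$ in $N$ contains an element of finite order. Use Lemma \ref{patches}(1) for one such element in each coset. Then $M$ meets every conjugacy class of $V_0$, and $M=V_0$ by Jordan's lemma.

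\medskip
\noindent{\bf Case 2. $V_0=(C^\times)^d$.}

Choose an element of $\Lie V_0=C^d$ with $\Q$-linearly independent coordinates. It lies in the Lie algebra of no proper algebraic subgroup.

\medskip
\noindent{\bf Case 3. $V_0$ is a vector group.}

Identify $V_0$ with its Lie algebra. The space $W=\Hom(V_0,\mathbb G_a)$ is a union of finite-dimensional $G$-submodules $W_i$, with $W_{i+1}=W_i+\Delta W_i$. For $\d\in\Delta$, the map $\d:W_i\to W_{i+1}/W_i$ is $\bar k$-linear and equivariant. So $W$ has only finitely many simple constituents, up to isomorphism. Call their duals $V_1,\dots,V_p$.

A differential algebraic cocycle $G\to V_i$ is determined by its values on generators of a dense subgroup. Hence these cocycles form a finite-dimensional space. Choose finitely many elements of $V_0$ such that any cocycle $G/N_{j+1}\to V_i$, for any $i$, that vanishes on them vanishes on $V_0$. We may assume that $M$ contains these elements.

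If $M\ne V_0$, the annihilator of $M$ in $W$ contains a simple submodule. This gives a nonzero equivariant morphism $f:V_0\to V_i$ that kills $M$. The formula $c(v\gamma)=f(v)$, for $v\in V_0$ and $\gamma\in\Gamma$, defines a cocycle. It vanishes on the chosen elements but not on $V_0$, a contradiction.

\medskip
\noindent{\bf Case 4. $V_0=\prod S_i(k_i)$.}

Fix $i$ and put $M_i=M\cap S_i(k_i)$. Use the patch of Lemma \ref{patches}(3), and choose a regular nilpotent element of $\Lie S_i(\Q)$. The Zariski closure $\overline{M_i}$ then contains a maximal torus $T$ of $S_i$ and a Coxeter element normalizing $T$. Its Lie algebra contains a regular nilpotent element.

After conjugating that element within $\overline{M_i}$, it lies in the Lie algebra of a Borel subgroup $B'\supseteq T$ of $\overline{M_i}$. Let $B\supseteq B'$ be a Borel subgroup of $S_i$. A regular nilpotent element of $\Lie B$ has a nonzero component in every simple root space, so $B'=B$. Thus $\overline{M_i}$ is parabolic. The Weyl group of a proper parabolic subgroup fixes a nonzero cocharacter, and a Coxeter element does not. Hence $\overline{M_i}=S_i$.

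By Fact \ref{cassidy}, $M_i^\circ=gS_i(k')g^{-1}$, where $k'$ is the field of constants of some set of derivations in the $\bar k$-span of $\Delta$. Choose in advance finitely many $b\in k_i$ such that any derivation in this span which kills them kills $k_i$. Add the elements $bh$, for a fixed coroot $h$, to the chosen elements of $\Lie V_0$. Eigenvalues of elements of $\Lie M_i$ in the adjoint representation lie in $k'$. So each $b$ lies in $k'$, and therefore $k_i\subseteq k'$. Now
\[
gS_i(k')g^{-1}\subseteq S_i(k_i)\subseteq S_i(k'),
\]
and the descending chain condition forces equality. So $M_i=S_i(k_i)$ for all $i$.
\end{proof}

The idea of pairing a regular unipotent element with a singularity of Coxeter type is borrowed from Frenkel and Gross \cite{FG}.

\section{Comparison of $H^1_\Pi(K,G)$ with Galois cohomology}\label{comparison}

We begin with the linear obstruction. For a module $M$ over the ring $K[\Pi]$ of differential operators, $\Ext^*_{K[\Pi]}(M,K)$ is the cohomology of the Koszul complex of $\Pi$ acting on $\Hom_K(M,K)$. The same holds over $\D$. It also holds over $\A[\Pi]$, for $\A$ a localization of $k[x]$, provided that $M$ is $\A$-free.

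\begin{lemma}\label{ext}
Let $M$ be a $K[\Pi]$-module generated by a $\partial$-stable $K$-subspace of finite dimension. Then $\Ext^2_{K[\Pi]}(M,K)=0$.
\end{lemma}
\begin{proof}
Choose a basis of that subspace, and a ring $\A=k[x,1/f]$ containing the entries of the matrix of $\partial$. Let $M_i$ be the $\A$-span of the $\Delta$-derivatives of order at most $i$ of the basis, and let $M_\A=\bigcup M_i$. The modules $M_i$ and $M_{i+1}/M_i$ are finitely generated over $\A$ and carry a connection $\partial$. So they are free, and so is $M_\A$.

The ring $\A[\Pi]$ is Noetherian and $M_\A$ is finitely generated over it. Hence $\Ext^2_{K[\Pi]}(M,K)$ is the direct limit, as $f$ grows, of the groups $\Ext^2_{\A[\Pi]}(M_\A,\A)$. We show that each of these vanishes.

The dual $M_\A^*$ is the limit of the duals $M_i^*$, along surjective maps. On each $M_i^*$, the operator $\partial$ has finite-dimensional kernel and cokernel over $k$ \cite[II.6]{De}. By the Mittag-Leffler condition, the kernel and cokernel of $\partial$ on $M_\A^*$ are the limits of these spaces.

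Each of the two limits is therefore of the form $\Hom_k(Q,k)$, where $Q$ is its continuous dual. Since $\Delta M_i\subseteq M_{i+1}$, the action of $\Delta$ is continuous, and it comes from a $\D$-module structure on $Q$. The Koszul cohomology of $\Delta$ on $\Hom_k(Q,k)$ is $\Ext^*_\D(Q,k)$. By Lemma \ref{injective} it vanishes in positive degrees. So the Koszul complex of $\Pi$ on $M_\A^*$ has cohomology only in degrees $0$ and $1$.
\end{proof}

Here is the first main result.

\begin{theorem}\label{lift}
Let $G\to H$ be a surjective morphism with kernel $N$, and let $P$ be a $\bG$-torsor over $K$. Every $\Pi$-structure on $P/\bN$ lifts to $P$. Consequently the map
\[
H^1_\Pi(K,G)\longrightarrow H^1_\Pi(K,H)\times_{H^1(K,H^\red)}H^1(K,G^\red)
\]
is surjective.
\end{theorem}
\begin{proof}
The second assertion follows from the first, by Lemma \ref{reductive} for $\bG$ and $\bH$. For the first, we lift successively through the chain of Lemma \ref{series}. This leaves two cases.

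\medskip
\noindent{\bf Case 1. $N$ is finite or commutative.}

Write $P=\Spec R$ and $P/\bN=\Spec R_0$. We first lift each $\d\in\Pi$ separately to a derivation $D_\d$ of $R$ compatible with the coaction. Over $\bar K$ the torsor is trivial. The given derivation of $\bar K\otimes R_0$ then differs from the standard one by a right-invariant derivation, that is, by an element of $\Hom_k(W_H,\bar K)$. This element extends to $W_G$, which gives a lift to $\bar K\otimes R$. Restrict the lift to $R$, and compose with the $R$-linear map $\bar K\otimes R\to R$ induced by a $K$-linear retraction $\bar K\to K$. The result is the required $D_\d$.

Two lifts of $\d$ differ by an element of the space $\mathfrak n$ of $\bG$-equivariant $R_0$-linear derivations of $R$. The isomorphism $R\otimes_{R_0}R\cong R\otimes_kk\{N\}$ gives $\Omega_{R/R_0}\cong R\otimes_kW_N$, compatibly with $\bG$ and with the $D_\d$. As $\bN$ acts trivially on $W_N$, descent gives
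\[
\mathfrak n=\Hom_K(M,K),\qquad\text{where }M=(R_0\otimes_kW_N)^{\bH}.
\]
The Lie algebra $\mathfrak n$ is commutative. The operators $[D_\d,-]$ on it are dual to the natural action of $\Pi$ on $M$. Take a finite-dimensional $H$-submodule $W_0$ that generates $W_N$ over $\D$. Then $(R_0\otimes W_0)^{\bH}$ is finite-dimensional and $\partial$-stable, and it generates $M$. So Lemma \ref{ext} applies to $M$.

The commutators $[D_\d,D_{\d'}]$ lie in $\mathfrak n$. By the Jacobi identity they form a Koszul $2$-cocycle. Changing the $D_\d$ by a $1$-cochain changes this cocycle by the coboundary of that cochain. By Lemma \ref{ext} we can therefore make the $D_\d$ commute.

\medskip
\noindent{\bf Case 2. $N$ is connected and Zariski-dense in an adjoint semisimple group $S$, on which $G$ acts compatibly.}

We reduce the structure group to the normalizer of a torus, a classical device in Galois cohomology (compare \cite{CGR}). The coordinate ring of $\Lie N$ is the polynomial ring $\operatorname{Sym}W_N$. So by Fact \ref{large}, $\Lie N(k)$ contains a regular semisimple element $\xi$ of $\Lie S$. Let $T\subseteq S$ be its centralizer. Let $G_1$ be the stabilizer of $T$ in $G$, and let $\mathbf B\supseteq\bG_1$ be the stabilizer of $T$ in the scheme $\bG$.

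Over $\bar k$, write $N=\prod S_i(k_i)$. The centralizer of any regular semisimple element of $\Lie N$ is a product of maximal tori defined over the algebraically closed fields $k_i$. Any two such products are conjugate under $N$. Applying this to $\xi$ and its $G$-conjugates gives $G=NG_1$. It also follows that $N\cap G_1$ is Zariski-dense in the normalizer of $T$ in $S$. Hence $\mathbf B=\mathbf U\bG_1$, where $\mathbf U$ is the kernel of $\bN\to S$, a pro-unipotent normal subgroup of $\bG$. Therefore $\mathbf B^\red=G_1^\red$.

The quotient $P/\mathbf B$ is the variety of maximal tori of the twist of $S$ by $P$, so it has a $K$-point. Thus $P$ reduces to $\mathbf B$. By Lemma \ref{reductive} it reduces further to a $\bG_1$-torsor $P_1$. The kernel $N\cap G_1$ of $G_1\to H$ has the commutative normal subgroup $N\cap T$ of finite index. Two applications of Case 1 lift the given $\Pi$-structure to $P_1$. The induced structure on $P$ is the one we want.
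\end{proof}

\begin{corollary}\label{weak}
An embedding problem has a weak solution if and only if $[L]$ lies in the image of $H^1(K,G^\red)\to H^1(K,H^\red)$.
\end{corollary}
\begin{proof}
A weak solution provides a lift of $[L]$. Conversely, Theorem \ref{lift} gives a $\bG$-torsor $\Spec R$ with $\Pi$-structure whose quotient by $\bN$ has coordinate ring $K\{X_H\}$. Let $Z_2$ be the matrix of coordinate functions on $X_H$. By descent (Hilbert 90), there is $Z_1\in GL_{n_1}(R)$ on which $\bG$ acts by right multiplication through its first component. The images of $(Z_1,Z_2)$ under the $\Pi$-homomorphisms $R\to\U$ over $K$ form a coset of $G$. This coset is defined over $K$ and projects onto $X_H$.
\end{proof}

\section{Existence of PPV extensions with prescribed group}\label{existence}

\begin{theorem}\label{main}
Let $k$ be differentially large, let $L$ be a PPV extension of $K=k(x)$ with group $H$, and let $\pi:G\to H$ be a surjective morphism of linear differential algebraic groups over $k$. The embedding problem has a solution if and only if
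\begin{enumerate}
\item[(a)] $G$ is finitely generated, and
\item[(b)] $[L]$ lies in the image of $H^1(K,G^\red)\to H^1(K,H^\red)$.
\end{enumerate}
Moreover, suppose that (a) holds, that $\pi$ has a section over $k$, and that $k$ is existentially closed in $L$ as a $\Delta$-field. Then there is a solution $L'$ in which $k$ is existentially closed as a $\Delta$-field.
\end{theorem}

Condition (b) is necessary by Corollary \ref{weak}. A PPV group over $K$ remains one over $\U^\partial(x)$, and Dreyfus \cite{Dr} proved that PPV groups of rational equations over a universal field of constants are finitely generated. So (a) is necessary. For the converse we need two further tools.

\begin{fact}[{\cite[Sections 5 and 6]{HH}}]\label{patching}
Take a finite nonempty set of closed points of $\mathbb P^1_k$. Let $\O$ be the ring of rational functions regular outside this set. Let $\O_i$ and $K_i$ be the completed local ring and the completion of $K$ at the $i$th point. Suppose that an element of $\Frac\O[[\e]]$ has its image in $K_i((\e))$ lying in $\Frac\O_i[[\e]]$, for every $i$. Then it lies in $k((\e))(x)$.
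\end{fact}

The second tool is a form of the finite determinacy of formal equivalences.

\begin{lemma}\label{determinacy}
For each $A_0\in Mat_n(k_1((s)))$ there is an integer $\nu$ with the following property. Let $B$ be a $k_1$-subalgebra of a field $E$. Let $A\in Mat_n(B((s)))$ and $W\in GL_n(E[[s]])$ satisfy $dW/ds=AW-WA_0$. If $B$ contains $\det W(0)^{-1}$ and the coefficients of $W$ of degree less than $\nu$, then $W\in GL_n(B[[s]])$.
\end{lemma}
\begin{proof}
Put $\Lambda q=dq/ds-[A_0,q]$. There are $\nu_0$ and $c$ such that
\begin{equation}\label{estimate}
\ord\Lambda q\le\ord q+c\qquad\text{whenever }\nu_0\le\ord q<\infty .
\end{equation}
For a scalar operator, such an estimate holds because the indicial polynomial has finitely many integer roots. A cyclic vector reduces a system to a scalar operator, and changes orders by bounded amounts. The estimate persists when $q$ has coefficients in any $k_1$-vector space: apply a linear form that does not kill its leading coefficient.

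Let $p\ge1$ bound the order of the pole of $A_0$, and take $\nu>\max(\nu_0,c+p,0)$. Write $W=W_\nu(1+q)$, where $W_\nu$ is the truncation of $W$ below degree $\nu$. Then $W_\nu\in GL_n(B[[s]])$, $\ord q\ge\nu$, and
\[
\Lambda q=D(1+q),\qquad D=W_\nu^{-1}AW_\nu-W_\nu^{-1}\,dW_\nu/ds-A_0.
\]
The matrix $D$ has coefficients in $B$, and the first equation shows that $\ord D\ge\nu-p>c$. Let $\bar q$ be the image of $q$ with coefficients in the $B$-module $E/B$. Then $\Lambda\bar q=D\bar q$, which contradicts \eqref{estimate} unless $\bar q=0$.
\end{proof}

Now assume (a) and (b). Let $X$ be a weak solution, given by Corollary \ref{weak}. Let $Z_1,\dots,Z_p$ be the patches of Proposition \ref{force}. Adding the trivial patch if necessary, we have $p\geq1$. The proof of Theorem \ref{main} is completed in five steps.

\medskip
\noindent(I) (Choice of points.) Let $a_0\in\Q$ be a point where the matrix of $X$ is regular. By Lemma \ref{fibre}, there is a finite extension $k_1$ of $k$ over which all the patches are defined and such that $X$ has a point $Y$ in $GL_n(k_1[[x-a_0]])$. By Lemma \ref{injective}, $k_1=k(\theta)$ for a nonzero $\Delta$-constant $\theta$.

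Substituting $x=a_0+\e\theta$ in $Y$ gives a $k_1((\e))$-point of the fibre $X_{a_0+\e\theta}$. Write its entries in a $k$-basis of $k_1$ and apply Fact \ref{large}. We obtain infinitely many $\Delta$-constants $e\in k^\times$ for which $X_{a_0+e\theta}$ is defined and has a $k_1$-point.

So we can choose $\Delta$-constants $a_1,\dots,a_p$, pairwise nonconjugate over $k$, with $k(a_i)=k_1$, together with points
\[
Y_i\in X\cap GL_n(k_1[[x-a_i]]).
\]
We use the notation of Fact \ref{patching} for these closed points. Thus $\O_i=k_1[[x-a_i]]$ and $K_i=k_1((x-a_i))$. We let $\Pi$ kill $\e$.

\medskip
\noindent(II) (Gluing.) Substitute $z=\e/(x-a_i)$ in $Z_i$. Then $Y_iZ_i^{-1}Y_i^{-1}$ lies in $GL_n(K_i[[\e]])$, is congruent to $1$ modulo $\e$, and has second component $1$. By partial fractions, $\prod K_i=\O+\prod\O_i$. Successive approximation in powers of $\e$ therefore gives
\[
P\in GL_{n_1}(\O[[\e]])\times\{1\},\qquad Q_i\in GL_{n_1}(\O_i[[\e]])\times\{1\},
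\]
with $PY_iZ_i^{-1}Y_i^{-1}=Q_i$ for all $i$. Put $W_i=Q_iY_i$ and $X'=PX$. Over $K_i((\e))$ we have
\begin{equation}\label{glued}
X'=PY_iG=W_i\cdot Z_iG.
\end{equation}
The $G$-equation $X'$ is defined over $\Frac\O[[\e]]$. The right-hand side of \eqref{glued} is defined over $\Frac\O_i[[\e]]$, since this field contains $k_1(z)$ and the entries of $W_i$. By Fact \ref{patching}, the pair $(A',\ell')$ that describes $X'$ as in \eqref{coset} is defined over $k((\e))(x)$.

\medskip
\noindent(III) (Specialization.) Let $d$ be the least common denominator of $A'$, and let $t'$ be a vector of coprime polynomials spanning $\ell'$. Near $a_i$ we use the coordinate $s=1/z=(x-a_i)/\e$. In this coordinate the patch $Z_iG$ is described by a matrix $A_i$ and a vector $t_i$ over $k_1((s))$, neither of which involves $\e$. Also $W_i\in GL_n(k_1((\e))[[s]])$. Equation \eqref{glued} says that
\begin{equation}\label{identities}
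dW_i/ds=\e A'W_i-W_iA_i,\qquad r(W_i)t_i\wedge t'=0.
\end{equation}

Choose a finitely generated $\Delta$-subalgebra $B$ of $k((\e))$ over $k$, and put $B_1=k_1\otimes_kB$. We take $B$ large enough that the following hold.
\begin{itemize}
\item $B$ contains $\e^{\pm1}$, the coefficients of $d$, $dA'$ and $t'$, and the inverse of some coefficient of $t'$.
\item The lowest coefficient of $d$ at each $a_i$ is a unit of $B_1$. Thus $A'$ has entries in $B_1((s))$.
\item Each $W_i$ lies in $GL_n(B_1[[s]])$. By Lemma \ref{determinacy}, this requires only finitely many further generators.
\end{itemize}

By Fact \ref{large} there is a $\Delta$-homomorphism $\varphi:B\to k$ over $k$. The element $e=\varphi(\e)$ is a nonzero $\Delta$-constant. Applying $\varphi$ to coefficients gives a matrix and a line over $K$. Let $X^\varphi$ be the set they define by \eqref{coset}. The identities \eqref{identities} are preserved by $\varphi$. So over $k_1((x-a_i))$, now with $s=1/z=(x-a_i)/e$, we have
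\begin{equation}\label{specialized}
X^\varphi=W_i^\varphi\cdot X_i,\qquad W_i^\varphi\in GL_n(k_1[[x-a_i]]),
\end{equation}
where $X_i$ is the $G$-equation over $k_1(z)$ defined by the $i$th patch. In particular $X^\varphi$ is nonempty, and so is a $G$-equation over $K$.

\medskip
\noindent(IV) (The Galois group.) The equation $X_i$ lies in $GL_{n_1}\times GL_{n_2}$ and projects onto $H$. The matrix $W_i^\varphi$ is block diagonal, and its second component is that of $Y_i$, a point of $X_H$. By \eqref{specialized}, $X^\varphi$ is a weak solution.

Let $\Gamma=\Gal(X^\varphi/\bar k(x))$. Since $X_H$ is full, $\Gamma N=G$. We have $\bar k((x-a_i))=\bar k((1/z))$. So by \eqref{specialized} and Fact \ref{galois}, $\Gamma$ contains a conjugate of the local group of every patch. Proposition \ref{force} gives $\Gamma=G$. Thus $X^\varphi$ is a solution.

\medskip
\noindent(V) (Existential closedness.) Suppose that $\pi$ has a section and that $k$ is existentially closed in $L$. Let $X$ be the weak solution induced from $X_H$ along the section. It has a point in $GL_n(L)$, and this point lies in the fibre of $X$ at the $\Delta$-constant $x\in L$. By existential closedness, there is a $\Delta$-constant $b\in k$ with $X_b(k)\neq\emptyset$. By Lemma \ref{fibre}, $X$ has a point $Y_b$ over $k[[x-b]]$.

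In (I), choose all the $a_i$ different from $b$. Then $PY_b$ is a point of $X'$ in $GL_n(k((\e))[[x-b]])$. So $d(b)\ne0$, and $(PY_b)(b)$ lies in the fibre $X'_b$. Enlarge $B$ so that it contains the entries of this matrix, together with the inverses of its determinant, of $d(b)$, and of some coordinate of $t'(b)$. Then $X^\varphi_b(k)\neq\emptyset$. By Lemma \ref{fibre}, the solution $L'$ embeds in $k((x-b))$, in which $k$ is existentially closed. This completes the proof of Theorem \ref{main}. \qed

\medskip

Condition (b) is automatic when $\pi$ has a section. So we obtain the analogue of Pop's theorem.

\begin{corollary}
If $k$ is differentially large, every split embedding problem over $k(x)$ with $G$ finitely generated has a solution. In particular, taking $\Delta=\emptyset$, every split differential embedding problem over $k(x)$ has a solution, for any large field $k$ of characteristic $0$.
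\end{corollary}

For the second sentence, recall that linear algebraic groups in characteristic $0$ are finitely generated in our sense.

Closed ordered differential fields and closed $p$-adic differential fields are differentially large \cite{LSP,LST}. Taking $H=1$ in Theorem \ref{main} identifies the Galois groups over $k(x)$ of the real and $p$-adic PPV extensions studied in \cite{LSP}.

\begin{corollary}
Let $k$ be a closed ordered (respectively, closed $p$-adic) differential field. A linear differential algebraic group over $k$ is the group of a formally real (respectively, formally $p$-adic) PPV extension of $k(x)$ if and only if it has a finitely generated Kolchin-dense subgroup.
\end{corollary}
\begin{proof}
A field in which $k$ is existentially closed embeds in an elementary extension of $k$. So it is formally real, or formally $p$-adic, when $k$ is.
\end{proof}

In the real case, condition (b) can be tested pointwise, in finite cohomology sets. Represent $[L]$ by an $H^\red$-torsor $Y$ over a Zariski open subset of the line.

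\begin{corollary}
Let $k$ be real closed and differentially large, and let $G$ be finitely generated. The embedding problem has a solution if and only if, for all but finitely many $a\in k$, the class of $Y_a$ lies in the image of $H^1(k,G^\red)\to H^1(k,H^\red)$.
\end{corollary}
\begin{proof}
Embed $G^\red$ in $GL_m$, and let $V=(GL_m\times Y)/G^\red$, for the diagonal right action. By Hilbert 90, $V$ has a point over a field exactly when $Y$ lifts to a $G^\red$-torsor over that field. The same is true of the fibres $V_a$ and $Y_a$.

The generic fibre of $V$ is a homogeneous space under $GL_m$, and $K(\sqrt{-1})$ has cohomological dimension $1$. Scheiderer \cite{Sch} proved that, over such a field, a homogeneous space under a connected linear group has a rational point if it has one over every real closure. By quantifier elimination for real closed fields, $V$ has a point over every real closure of $K$ if and only if $V_a(k)\ne\emptyset$ for all but finitely many $a\in k$. Now apply Theorem \ref{main}.
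\end{proof}

\begin{remark}
Condition (b) is a real restriction. For the map from the $\Delta$-constant points of $SL_2$ to those of $PGL_2$, it asks that the quaternion algebra over $K$ defined by $[L]$ be split. For general $k$, the theorem reduces the differential problem to this kind of question about the field $k(x)$, and does not attempt to answer it. We have also not treated nonlinear groups.
\end{remark}

\end{document}
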